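\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
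\newcommand{\IG}{\operatorname{IG}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\com}{{\rm com}}
\def\corr#1{\left\langle #1 \right\rangle}

\begin{document}
\title{Reconstruction and Non-Reconstruction in Quantum $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iritani, Milanov and Tonita reconstructed genus-zero quantum $K$-theory
from the small $q$-shift operators, assuming that these act cyclically at
$q=1$. We prove that, for every smooth projective variety, the small
$q$-shift operators are determined by their values at $q=1$, and also by
the small quantum $K$-product. We then give a reconstruction theorem for
arbitrary targets, in which only the non-reduced factors of the small ring
require further data. In particular a semisimple small quantum $K$-ring
determines the big one. This covers all cominuscule varieties and
$\IG(2,2n)$. Finally we show that the cyclicity hypothesis cannot simply be
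dropped: for every $k$ there are two varieties of dimension ten whose
genus-zero invariants with at most $k$ markings agree, but whose big
quantum $K$-theories are not isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and $K(X)$ its topological
$K$-group with rational coefficients. The $K$-theoretic Gromov--Witten (GW)
invariants of Givental and Lee \cite{Giv00,Lee} are the Euler
characteristics
\[
\corr{E_1L^{k_1},\dots,E_nL^{k_n}}^X_{g,n,d}
=\chi\Big(X_{g,n,d},\ \cO^{\rm vir}\otimes
\bigotimes_{i=1}^n \ev_i^*(E_i)L_i^{k_i}\Big)
\]
on moduli spaces of stable maps. In genus zero they define a pairing $G$
and a product $\bullet$ on $K(X)$, depending on Novikov variables
$Q_1,\dots,Q_r$ and on a point $t\in K(X)$. The theory is called
\emph{big} for variable $t$ and \emph{small} at $t=0$. We ask when the
small theory determines the big one. The word ``determines'' is always
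understood relative to the rational cohomology ring and the Chern classes
of $X$; see Definition~\ref{def:determine}.

Building on work of Givental and Tonita \cite{GT}, Iritani, Milanov and
Tonita \cite{IMT} attached to $X$ the $q$-shift operators
$\cA_i=A_i\,q^{Q_i\partial_{Q_i}}$. Their specializations
$A_{i,\com}=A_i|_{q=1}$ are quantum multiplications. The main theorem of
\cite{IMT} says that the $\cA_i|_{t=0}$ determine the genus-zero theory,
provided that $K(X)$ is a cyclic module for the $A_{i,\com}|_{t=0}$ over
the fraction field of the Novikov ring. It contains the reconstruction
theorem of Lee and Pandharipande \cite{LP} for $K$-rings generated by line
bundles, a case in which Givental later found closed formulas
\cite{GivE,GivX}. All of these results start from descendant invariants,
and the cyclicity hypothesis fails already for $\Gr(2,4)$.

In cohomology, the divisor equation recovers two-point descendants from
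the small product. Although quantum $K$-theory has no divisor equation,
the same conclusion holds.

\begin{theorem}[Theorem \ref{thm:small}]\label{thm:A}
For every $X$, the small $q$-shift operators $\cA_i|_{t=0}$ are determined
by each one of the following: the operators $A_{i,\com}|_{t=0}$; the
pairing $G|_{t=0}$; the small quantum $K$-product.
\end{theorem}

To go beyond the cyclic case we extend the quantum connection, formally
near $q=1$, to the direction of $q$. The leading term of this extension is
quantum multiplication by an \emph{Euler element} $\cE$. Let $\cR$ be the
small quantum $K$-ring over an algebraic closure of the Novikov field.
Split $\cR$ into the joint generalized eigenspaces of the $A_{i,\com}$ and
$\cE\bullet$, and let $\cR_{\rm nr}$ be the product of those factors that
contain a non-zero nilpotent.

\begin{theorem}[Theorem \ref{thm:big}, Corollary \ref{cor:big}]\label{thm:B}
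Let $X$ be any smooth projective variety. Let $W\subset K(X)$ be a subspace
which, together with the elements $A_{i,\com}1$ and $\cE$, generates the
algebra $\cR_{\rm nr}$. Then the genus-zero quantum $K$-theory of $X$ is
determined by the small product and the restriction of $G$ to $t\in W$.
In particular:
\begin{enumerate}
\item if $\cR$ is semisimple, the small product determines the genus-zero
theory;
\item under the cyclicity hypothesis of \cite{IMT}, each of the three data
in Theorem \ref{thm:A} determines the genus-zero theory.
\end{enumerate}
\end{theorem}

Part (1) applies to every Fano manifold with semisimple small quantum
cohomology, and so to all Grassmannians and quadrics. It also applies to
the symplectic Grassmannians $\IG(2,2n)$, $n\ge3$. We show that their
small quantum $K$-ring is semisimple, although their small quantum
cohomology is not (Proposition~\ref{prop:IG}).

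The geometric input for both theorems is the Riemann--Roch theory of
Coates--Givental \cite{CG2} and Givental--Tonita \cite{GT}. The use of
commuting operators follows \cite{IMT} and, in cohomology,
Kontsevich--Manin \cite{KM} and Hertling--Manin \cite{HM}. Part (1) is
modelled on the reconstruction of a semisimple Frobenius manifold from
data at one point. This is due to Dubrovin \cite{Dub} when the Euler field
has distinct eigenvalues; for the general case see \cite{Tel,CDG,Cotti}.

The statement one would most like to have is the theorem of \cite{IMT}
with no hypothesis on $X$. It is false, even if one is given the Taylor
expansion of the $\cA_i$ at $t=0$ to any fixed order.

\begin{theorem}[Theorems \ref{thm:fourfold}, \ref{thm:pair}]\label{thm:C}
Let $k$ be a positive integer.
\begin{enumerate}
\item There is a rational fourfold with an automorphism of its classical
data that preserves all $K$-theoretic GW invariants with at most $k$
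markings, but not the big quantum $K$-product.
\item There are smooth projective varieties $X,X'$ of dimension ten and an
isomorphism of their classical data that identifies all genus-zero
$K$-theoretic GW invariants with at most $k$ markings, while no isomorphism
of classical data identifies their big products, or their big $q$-shift
operators.
\end{enumerate}
\end{theorem}

Dimension four is minimal: in lower dimension $K(X)$ is generated by line
bundles, by hard Lefschetz. We also show that in Theorem~\ref{thm:B}(1)
the small product cannot be replaced by the small $q$-shift operators
(Proposition~\ref{prop:OG}).

The closest precedent for Theorem~\ref{thm:C} is Hu's work \cite{Hu} on the
quantum cohomology of an intersection of two quadrics of even dimension
$n$. He observed that the monodromy group $W(D_{n+3})$ allows a correlator
with $n+3$ primitive insertions whose sign is invisible to shorter
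correlators, and he showed that it is non-zero for small $n$. Part (1)
adapts this idea to quadric bundles over $\Proj^1$, which makes the number
of insertions unbounded in fixed dimension. Part (2) turns the ambiguity of
sign into two different theories. As in \cite{IMT}, everything is defined
over $\Q$; we do not claim that our isomorphisms preserve integral lattices.

\section{Quantum $K$-Theory near Roots of Unity}

\subsection{Notation}
We keep the conventions of \cite{IMT}.
\begin{center}
\begin{tabular}{ll}
$H$ & $H^{\rm even}(X;\Q)$, identified with $K(X)$ by the Chern character;\\
$\Phi_0=1,\dots,\Phi_N$ & a basis of $K(X)$; we put $t=\sum t^\alpha\Phi_\alpha$
and $\partial_\alpha=\partial/\partial t^\alpha$;\\
$P_1,\dots,P_r$ & line bundles whose first Chern classes $p_i$ are a nef basis\\
& of $H^2(X;\Z)/{\rm torsion}$;\\
$Q^d$, $|d|$ & $\prod Q_i^{d_i}$ and $\sum d_i$, where $d_i=\langle p_i,d\rangle$;\\
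$g(a,b)$ & $\chi(a\otimes b)=\int_X ab\Td(X)$.
\end{tabular}
\end{center}
Degrees $d$ are taken modulo torsion, and series in $Q$ are supported on
effective classes.

\begin{definition}\label{def:determine}
The \emph{classical data} of $X$ are the graded ring $H$, the functional
$\int_X$, the Chern classes of $X$, and $p_1,\dots,p_r$. They encode $g$
and the Adams operations. We say that one set of data of $X$
\emph{determines} another if, for every smooth projective $X'$, each
isomorphism between the classical data of $X$ and $X'$ that identifies the
first set also identifies the second.
\end{definition}

Any reconstruction procedure yields determination in this sense. Our
positive results are in fact recursions: at each step the unknown is shown
to be the unique solution of a linear system with known coefficients.

\subsection{Difference module structure}
The facts in this subsection are in \cite[\S2]{IMT}. The potential
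$\cF=\sum_{d,n}\corr{t,\dots,t}_{0,n,d}Q^d/n!$ defines $G$ and the commuting
operators $\Omega_\alpha=\Phi_\alpha\bullet$ by
\begin{equation}\label{eq:G}
G(\Phi_\alpha,\Phi_\beta)=g(\Phi_\alpha,\Phi_\beta)+\partial_\alpha\partial_\beta\cF,
\qquad G(\Omega_\alpha a,b)=\partial_\alpha G(a,b)\quad(a,b\in K(X)).
\end{equation}
The product has unit $1$ and is the tensor product at $Q=0$. The string
equation gives $\cF=G(1,1)-\chi(1+t+t^2/2)$. The fundamental solution $T$
is defined by
\[
g(Ta,b)=g(a,b)+\sum_{d,n}\frac{Q^d}{n!}
\corr{a,t,\dots,t,\frac{b}{1-qL}}_{0,n+2,d}.
\]
Thus $G(a,b)=g(T|_{q=0}\,a,b)$. It satisfies
\begin{gather}
(1-q)\partial_\alpha T=T\Omega_\alpha,\qquad
g(T(q^{-1})a,T(q)b)=G(a,b),\qquad T|_{Q=0}=e^{t/(1-q)},\label{eq:T}\\
P_i^{-1}q^{Q_i\partial_{Q_i}}T=TA_i,\qquad
A_i\in\End(K(X))\otimes\Q[q][\![Q,t]\!].\label{eq:A}
\end{gather}
We have $A_i|_{Q=0}=P_i^{-1}$, and $A_{i,\com}$ is quantum multiplication by
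$A_{i,\com}1$. The function $J=(1-q)T1$ satisfies
$\partial_\alpha J=T\Phi_\alpha$.

Write $T|_{t=0}=\sum_dT_dQ^d$. For $d\ne0$, $T_d$ is a rational function of
$q$ whose poles are roots of unity, and
\begin{equation}\label{eq:infty}
T_d=O(q^{-1}),\qquad T_d1=O(q^{-2})\qquad(q\to\infty),
\end{equation}
the second estimate being a consequence of the string equation. Finally,
the operators $\cA_i$ determine $T$, and $T$ determines all genus-zero
descendant invariants \cite[\S3]{IMT}.

\subsection{Riemann--Roch}
Let $\star_\tau$, $\tau\in H$, be the big quantum cup product, and let
$T^H(\tau)$ be defined by
\[
\int_X (T^Ha)\,b=\int_Xab+\sum_{d,n}\frac{Q^d}{n!}
\corr{a,\tau,\dots,\tau,\frac{b}{-z-\psi}}^{H}_{0,n+2,d},
\]
where the correlators are cohomological. Let $\mu$ act on $H^{2j}$ by
$j-\frac12\dim X$, and let $E^H$ be the Euler vector field. We have the
standard equations
\begin{equation}\label{eq:TH}
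\begin{split}
-z\,\partial_vT^H&=T^H\circ(v\star_\tau)\qquad(v\in H),\\
(z^2\partial_z+z\mu+c_1(X))\circ T^H&=T^H\circ(z^2\partial_z+z\mu+E^H\star_\tau).
\end{split}
\end{equation}
For dimension reasons, the coefficient in $T^H$ of a monomial in $Q$ and the
coordinates on $H^{\le2}$ is a polynomial in $z^{-1}$ and the remaining
coordinates. We may therefore substitute for $\tau$ any element of
$H\otimes\C[\![Q,t]\!]$ with constant term in $H^{\ge4}$.

Define $s_l$ by $\log\frac{x}{1-e^{-x}}=\sum_{l\ge1}s_lx^l/l!$ and
$s_{-1}=s_0=0$. With $B_{2k}$ the Bernoulli numbers, put
\[
\Delta=\Td(X)^{-1/2}\exp\Big(\sum_{k,l\ge0}s_{2k-1+l}\frac{B_{2k}}{(2k)!}
\ch_l(T_X)z^{2k-1}\Big).
\]
The exponent is odd in $z$, so $g(\Delta(-z)a,\Delta(z)b)=\int_Xab$. Its
polar part is $\sigma/z$, where
\[
\sigma=\sum_{l\ge2}s_{l-1}\ch_l(T_X)=\tfrac12\ch_2(T_X)+\cdots\in H^{\ge4}.
\]
We work in $H\otimes\C(\!(z)\!)[\![Q,t]\!]$, and call a vector or an operator
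\emph{regular} if it contains no negative power of $z$. Let $H_+$ be the
space of regular vectors.

\begin{theorem}[Coates--Givental, Givental--Tonita]\label{thm:GT}
Put $q=e^z$. The Lagrangian cone $\cL^{\rm fake}$ of fake quantum
$K$-theory is the image under $\Delta$ of the cone of quantum cohomology,
so its tangent spaces have the form $\Delta T^H(\tau)H_+$. Moreover:
\begin{enumerate}
\item The Laurent expansion of $J(e^z)$ lies on $\cL^{\rm fake}$.
\item Let $\zeta$ be a root of unity of order $\ell\ge2$, and let
$\mathcal T$ be the tangent space to $\cL^{\rm fake}$ at $J|_{t=0}$. The
Laurent expansion of $J(\zeta^{-1}e^{z/\ell})$ lies in the
$\C[\![Q,t]\!]$-span of $\Delta_\zeta\Psi^\ell(\mathcal T)$.
\end{enumerate}
Here $\Psi^\ell$ is the Adams operation, extended by $Q_i\mapsto Q_i^\ell$
and $z\mapsto\ell z$, and $\Delta_\zeta$ is an invertible element of
$K(X)\otimes\C[\![z]\!]$ depending only on $\zeta$ and the classical data.
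\end{theorem}

For the first assertion see \cite{CG1,CG2} and \cite[\S5]{GT}. Parts (1)
and (2) are the main theorem of \cite{GT}. We quote them from
\cite[Theorem 1]{GivX}, with the inputs $\mathbf t_k$, $k\ge2$, set to zero.
There $\Delta_\zeta$ is written as the exponential of a series whose polar
terms cancel.

\begin{proposition}\label{prop:factor}
\begin{enumerate}
\item There are $\tau=\tau(Q,t)$ with $\tau|_{Q=0}=\sigma+t$ and an operator
$R$, with $R$ and $R^{-1}$ regular, such that $T(e^z)=\Delta T^H(\tau)R$.
\item The map $\Phi_\alpha\mapsto\partial_\alpha\tau$ is an isomorphism from
the big quantum $K$-ring onto $(H\otimes\C[\![Q,t]\!],\star_{\tau(Q,t)})$.
\item For $\zeta$ of order $\ell\ge2$ put
$M_\zeta=\Delta_\zeta\sum_dQ^{\ell d}\,\Psi^\ell\circ T_d(e^{\ell z})$, where
now $\Psi^\ell$ acts on $K(X)$ only. Then
$M_\zeta^{-1}\,T(\zeta^{-1}e^{z/\ell})$ is regular.
\end{enumerate}
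\end{proposition}

\begin{proof}
The columns $T\Phi_\alpha=\partial_\alpha J$ are tangent to
$\cL^{\rm fake}$ at $J$. Hence $T=\Delta T^H(\tau)R$ with $R$ regular. At
$Q=0$ this reads $e^{t/(1-e^z)}=\Delta e^{-\tau/z}R$. So $R|_{Q=0}$ is the
product of $e^{(\tau-\sigma-t)/z}$ and a regular operator with regular
inverse. Regularity of $R$ forces $\tau|_{Q=0}=\sigma+t$, and then $R^{-1}$
is regular. This proves (1).

Comparing the residues at $z=0$ of $T^{-1}\partial_\alpha T$ computed from
\eqref{eq:T} and from \eqref{eq:TH}, we get
$\Omega_\alpha=R_0^{-1}(\partial_\alpha\tau\,\star_\tau)R_0$ with
$R_0=R|_{z=0}$. The $\partial_\alpha\tau$ form a basis, so (2) follows.

By (1), the columns of $T|_{t=0}$ generate $\mathcal T$. Thus
Theorem~\ref{thm:GT}(2) says that $M_\zeta^{-1}J(\zeta^{-1}e^{z/\ell})$ is
regular. As $M_\zeta$ is independent of $t$, applying $\partial_\alpha$
gives (3).
\end{proof}

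Part (2) is the isomorphism of $F$-manifolds pointed out in the last remark
of \cite[\S5]{IMT}.

\subsection{The connection in the direction of $q$}
Quantum $K$-theory has no grading, but it inherits a differential equation
from the grading of quantum cohomology. The operator
\[
\cG=\Delta\circ(z^2\partial_z+z\mu+c_1(X))\circ\Delta^{-1}
\]
depends only on the classical data. Define an endomorphism $U$ by
\begin{equation}\label{eq:U}
T(e^z)^{-1}\circ\cG\circ T(e^z)=z^2\partial_z+U.
\end{equation}

\begin{proposition}\label{prop:U}
The operator $U=U_0+U_1z+\cdots$ is regular, $U_1$ is skew-adjoint with
respect to $G$, and
\begin{equation}\label{eq:Euler}
[\Omega_\alpha,U_0]=0,\qquad
\partial_\alpha U_0=\Omega_\alpha+[\Omega_\alpha,U_1].
\end{equation}
In particular $U_0$ is quantum multiplication by $\cE:=U_01$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:factor}(1) and \eqref{eq:TH}, the left side of
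\eqref{eq:U} equals $R^{-1}\circ(z^2\partial_z+z\mu+E^H\star_\tau)\circ R$.
So $U$ is regular.

Let a bar denote $z\mapsto-z$. For the Poincar\'e pairing, $\mu$ is
skew-adjoint and $c_1(X)$ is self-adjoint. Conjugating by $\Delta$ we obtain
\[
z^2\partial_z\,g(\bar a,b)=g(\bar a,\cG b)-g(\overline{\cG a},b).
\]
Apply this to $Ta$ and $Tb$ with $a,b\in K(X)$. By \eqref{eq:T} we get
$G(a,U(z)b)=G(U(-z)a,b)$, so $U_1$ is skew-adjoint.

Put $w=(1-e^z)^{-1}=-z^{-1}+\frac12+O(z)$. Since $\cG$ commutes with
$\partial_\alpha$, the operator $z^2\partial_z+U$ commutes with
$\partial_\alpha+w\Omega_\alpha$. That is,
$\partial_\alpha U-z^2w'\Omega_\alpha+w[\Omega_\alpha,U]=0$. The coefficients
of $z^{-1}$ and $z^0$ give \eqref{eq:Euler}.
\end{proof}

\section{Reconstruction}

In the proofs of this section $X'$ is a second variety, with classical data
identified with those of $X$. We write $\delta$ for the difference between
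a quantity attached to $X$ and its counterpart for $X'$.

\subsection{The small $q$-shift operators}

\begin{theorem}\label{thm:small}
For every $X$, each of the data
\[
G|_{t=0},\qquad (A_{i,\com}|_{t=0})_{i=1}^r,\qquad
(\cA_i|_{t=0})_{i=1}^r,\qquad T|_{t=0}
\]
determines the other three. The small quantum $K$-product determines all
four.
\end{theorem}

\begin{proof}
We set $t=0$ throughout. Clearly $T$ determines $G$ and $\cA_i$, and $\cA_i$
determines $A_{i,\com}$. Suppose that $X$ and $X'$ have the same $G$, or the
same operators $A_{i,\com}$, or the same product. We prove $\delta T_d=0$ by
induction on $|d|$. Let $d\neq0$, assume that $\delta T_{d'}=0$ for
$|d'|<|d|$, and put $D=\delta T_d$.

Let $\zeta$ have order $\ell\ge2$. The terms of $M_\zeta$ of degree at most
$|d|$ involve only the $T_{d'}$ with $|d'|\le|d|/\ell$, so they agree for $X$
and $X'$. Hence the coefficient of $Q^d$ in $\delta(M_\zeta^{-1}T)$ is
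$(\Delta_\zeta\Psi^\ell)^{-1}D(\zeta^{-1}e^{z/\ell})$. It is regular by
Proposition~\ref{prop:factor}(3). Therefore the only possible pole of $D$ is
$q=1$.

Choose $i$ with $d_i>0$ and write $A_i=\sum A_{i,d}Q^d$. By \eqref{eq:A},
$\delta A_{i,d'}=0$ for $|d'|<|d|$, and
\[
(q^{d_i}-\theta)D=P_i\,\delta A_{i,d},
\]
where $\theta$ is conjugation by $P_i$ on $\End(K(X))$. As $\theta$ is
unipotent, it has the unipotent root $\eta=\exp(d_i^{-1}\log\theta)$. Write
$q^{d_i}-\theta=\phi(q)(q-\eta)$. The operator $\phi(1)$ is invertible, its
only eigenvalue being $d_i$. Since $\delta A_{i,d}$ is a polynomial in $q$,
the function $(q-\eta)D$ has no pole at $q=1$. It has no other pole and is
bounded at infinity by \eqref{eq:infty}, so it is a constant $C$. Thus
\begin{equation}\label{eq:D}
D=(q-\eta)^{-1}C,\qquad \phi(1)C=P_i\,\delta A_{i,d}|_{q=1}.
\end{equation}
It remains to show that $C=0$. If the $A_{i,\com}$ agree, this follows from
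the second formula. If the pairings agree, then $0=D(0)=-\eta^{-1}C$.

Suppose that the products agree. Since $A_{i,\com}=(A_{i,\com}1)\bullet$,
the operator $\delta A_{i,d}|_{q=1}$ is tensor multiplication by
$v=(\delta A_{i,d}|_{q=1})1$. Tensor multiplications are fixed by $\eta$.
So \eqref{eq:D} shows that $C$ is multiplication by $P_iv/d_i$ and that
$D=C/(q-1)$. The estimate $D1=O(q^{-2})$ now gives $v=0$.
\end{proof}

\subsection{The big quantum $K$-ring}
Let $\F$ be an algebraic closure of the fraction field of $\C[\![Q]\!]$, and
let $\cR=(K(X)\otimes\F,\bullet|_{t=0})$. Let $\cB\subset\cR$ be the
subalgebra generated by the values at $t=0$ of the $A_{i,\com}1$ and of
$\cE$. A \emph{block} is a factor $\pi\cR$, where $\pi$ is a primitive
idempotent of $\cB$. Grouping the reduced and the non-reduced blocks, we
write $\cR=\cR_{\rm red}\times\cR_{\rm nr}$. By Theorem~\ref{thm:small} and
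\eqref{eq:U}, all these objects are determined by the small product.

\begin{theorem}\label{thm:big}
Let $W\subset K(X)$ be a subspace such that the images of $\cB$ and $W$
generate the algebra $\cR_{\rm nr}$. Then the small product and
$G|_{t\in W}$ determine $\cF$, $G$, $\Omega_\alpha$, $\cA_i$, $T$ and all
genus-zero descendant invariants.
\end{theorem}

\begin{corollary}\label{cor:big}
If $\cB\to\cR_{\rm nr}$ is surjective, for instance if $\cR$ is semisimple,
then the small product determines the genus-zero theory. If $\cB=\cR$, then
so does each of the four data in Theorem~\ref{thm:small}. The equality
$\cB=\cR$ holds under the cyclicity hypothesis of \cite{IMT}.
\end{corollary}

\begin{proof}
Take $W=0$. If $\cB=\cR$, then $a\bullet$ is the unique operator that sends
$1$ to $a$ in the algebra generated by the $A_{i,\com}$ and $U_0$. So
$T|_{t=0}$ determines the small product. If $\cR$ is a cyclic $\cB$-module,
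then $\dim\cB\ge\dim\cR$, so $\cB=\cR$.
\end{proof}

A superscript $(n)$ will denote the homogeneous part of degree $n$ in $t$.
Put $\Omega_t=\sum t^\alpha\Omega_\alpha^{(0)}$. For a block $\pi\cR$ we call
$\pi M\pi\in\End(\pi\cR)$ the \emph{compression} of an operator $M$. If $M'$
commutes with $\pi$, the compression of $[M,M']$ is the commutator of the
compressions.

A reduced block has a basis of primitive idempotents. In this basis
$\Omega_t$ is diagonal, and its entries are distinct linear forms $u_a(t)$.
The operator $U_0^{(0)}$ is diagonal with a single eigenvalue, hence scalar.

\begin{lemma}\label{lem:block}
On a reduced block, the compression of $U_1^{(0)}$ is zero and the
compression of $U_0^{(1)}$ is $\Omega_t$.
\end{lemma}

\begin{proof}
By \eqref{eq:Euler} we have $U_0^{(1)}=\Omega_t+[\Omega_t,U_1^{(0)}]$ and
\[
[\Omega_\alpha^{(1)},U_0^{(0)}]+[\Omega_\alpha^{(0)},U_0^{(1)}]=0.
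\]
The first commutator has zero compression. Multiplying by $t^\alpha$ and
summing, we get $[\Omega_t,[\Omega_t,\pi U_1^{(0)}\pi]]=0$. Since the $u_a$
are distinct, $\pi U_1^{(0)}\pi$ is diagonal. It is also skew-adjoint, and
the idempotents form an orthogonal basis for the non-degenerate form
$G^{(0)}$ on the block. So it vanishes, and both claims follow.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:big}}]
Suppose that $X$ and $X'$ have the same small product and the same
$G|_{t\in W}$. By Theorem~\ref{thm:small}, $T$ and $G$ agree at $t=0$, and by
\eqref{eq:G} so does $G^{(1)}$. It suffices to prove $\delta G=0$, because $G$
determines $\cF$ and $\Omega_\alpha$, and then \eqref{eq:T} determines $T$.

Assume that $\delta G^{(j)}=0$ for $j\le n$, where $n\ge1$. Define an
endomorphism-valued form $C(t)$ of degree $n+1$ by
$\delta G^{(n+1)}(a,b)=G^{(0)}(Ca,b)$. By \eqref{eq:G},
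\[
\delta\Omega_\alpha^{(j)}=0\quad(j<n),\qquad
\delta\Omega_\alpha^{(n)}=\partial_\alpha C.
\]
By \eqref{eq:T}, the operators $T$ agree up to degree $n$. The same then
holds for $A_i$ and $U$. The terms of degree $n$ in the equations
$\Omega_\alpha1=\Phi_\alpha$ and
$[\Omega_\alpha,A_{i,\com}]=[\Omega_\alpha,U_0]=0$ now show that
\begin{equation}\label{eq:C}
C1=0,\qquad C\text{ commutes with }\cB.
\end{equation}
In particular $C$ preserves every block.

\emph{Step 1: $C$ vanishes on $\cR_{\rm red}$.} The second equation of
\eqref{eq:Euler}, in degree $n$, gives
$\delta U_0^{(n+1)}=C+[C,U_1^{(0)}]$. The first, in degree $n+1$, gives
\[
[\delta\Omega_\alpha^{(n+1)},U_0^{(0)}]+[\partial_\alpha C,U_0^{(1)}]
+[\Omega_\alpha^{(0)},\delta U_0^{(n+1)}]=0.
\]
Compress this to a reduced block. By Lemma~\ref{lem:block} we obtain
$[\partial_\alpha C,\Omega_t]+[\Omega_\alpha^{(0)},C]=0$ on the block.
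Multiplying by $t^\alpha$ and summing yields $n[C,\Omega_t]=0$. As $n\ge1$,
the operator $C$ is diagonal in the basis of idempotents. By \eqref{eq:C} it
annihilates their sum $\pi$. Hence it is zero on the block.

\emph{Step 2: $C=0$.} Let $C(v_0,\dots,v_n)$ be the polarization of $C$. Its
values satisfy \eqref{eq:C} and vanish on $\cR_{\rm red}$. The term of degree
$n$ in $[\Omega_\alpha,\Omega_\beta]=0$ gives
\begin{equation}\label{eq:cocycle}
[x\bullet,\,C(y,v_1,\dots,v_n)]=[y\bullet,\,C(x,v_1,\dots,v_n)],
\end{equation}
where $\bullet$ is the small product. We show, by descending induction on
$j$, that the polarization vanishes whenever at least $j$ of its arguments
lie in $W$. For $j=n+1$ this is the hypothesis on $G|_{t\in W}$.

Let $j\le n$, and suppose that $j$ of the vectors $v_1,\dots,v_n$ lie in
$W$. For $x\in W$ the right side of \eqref{eq:cocycle} vanishes by
induction. So $C(y,v_1,\dots,v_n)$ commutes with the subalgebra $\cB[W]$
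generated by $\cB$ and $W$. It annihilates $1$, and hence all of $\cB[W]$.
Since $\cR=\cB[W]+\cR_{\rm red}$, it is zero. The case $j=0$ gives
$\delta G^{(n+1)}=0$.
\end{proof}

\section{Examples}

\subsection{Fano manifolds}

\begin{proposition}\label{prop:Fano}
Let $X$ be a Fano manifold whose even small quantum cohomology is semisimple
over $\F$. Then $\cR$ is semisimple, so the small quantum $K$-product
determines the genus-zero theory.
\end{proposition}

\begin{proof}
Take a basis $\phi_a\in H^{2w_a}$ of $H$, with coordinates $\tau^a$, and put
$D(Q,\tau)=\det\big(\operatorname{tr}(\phi_a\star_\tau\phi_b\star_\tau)\big)$.
This series is independent of the $H^0$-component of $\tau$. It is
homogeneous of degree $w=2\sum w_a$ for the grading
$\deg Q^d=\langle c_1(X),d\rangle$, $\deg\tau^a=1-w_a$. Hence only degrees
$d$ with $\langle c_1(X),d\rangle\ge w$ occur in it. By the divisor equation
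the terms with equality have the form $D_d\,Q^de^{\langle\tau,d\rangle}$ with
$D_d\in\Q$, and $\sum D_dQ^d=D(Q,0)\ne0$.

Now substitute $\tau=\tau(Q,0)$. Its $H^2$-component has no constant term,
and $c_1(X)$ is positive on non-zero effective classes. So the part of
$D(Q,\tau(Q,0))$ with $\langle c_1(X),d\rangle=w$ is $D(Q,0)$. Thus
$D(Q,\tau(Q,0))\neq0$, and Proposition~\ref{prop:factor}(2) completes the
proof.
\end{proof}

All cominuscule homogeneous varieties satisfy the hypothesis \cite{CMP}.
Among them are $\Gr(k,2k)$ and the quadric of dimension $2k$, for $k\ge2$.
Each of these has an automorphism that acts trivially on $H^2$ but not on
$K(X)$. Such an automorphism fixes $\cB$ pointwise. So $\cB\neq\cR$, and the
theorem of \cite{IMT} does not apply to them.

\subsection{Symplectic Grassmannians of lines}
By Proposition~\ref{prop:factor}, the origin of quantum $K$-theory is
displaced from that of quantum cohomology, to first order by
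$\frac12\ch_2(T_X)$. This displacement can remove nilpotents.

Let $X=\IG(2,2n)$ with $n\ge3$, let $\mathcal U$ be the tautological
subbundle, and put $a_j=c_j(\mathcal U)$. We use two results of
\cite[Theorem A and \S4]{CMMPS}, in which we may set $Q=1$ by homogeneity.
First, the small quantum cohomology is the product of a semisimple algebra
and the algebra $\C[a_2]/(a_2^{n-1})$, in which $a_1=0$. Second, the big
quantum cohomology ring over $\C[\![\tau]\!]$ is a regular ring.

\begin{proposition}\label{prop:IG}
The small quantum $K$-ring $\cR$ of $\IG(2,2n)$ is semisimple.
\end{proposition}

\begin{proof}
Over $\C[\![\tau]\!]$, the big quantum cohomology at $Q=1$ is a product of
factors of rank one and a factor
\begin{equation}\label{eq:fat}
\C[\![\tau]\!][x]\big/\big(x^{n-1}+\rho_{n-2}(\tau)x^{n-2}+\dots+\rho_0(\tau)\big),
\qquad \rho_j(0)=0.
\end{equation}
Its spectrum is a subscheme of the cotangent bundle of $H$, defined by an
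ideal that is closed under the Poisson bracket \cite[\S2]{HMT}. By
regularity, its tangent space at the closed point of \eqref{eq:fat} is
Lagrangian. That space meets the cotangent fibre in the Zariski tangent line
of $\operatorname{Spec}\C[a_2]/(a_2^{n-1})$. So its projection to $H$, which
is $\ker d\rho_0|_{\tau=0}$, is the annihilator of this line.

From $T_X=2n\,\mathcal U^*-\mathcal U^*\otimes\mathcal U-\det\mathcal U^*$ we
find
\[
\ch_2(T_X)=(n-\tfrac32)a_1^2-(2n-4)a_2.
\]
Here $a_1^2=a_1\star a_1$, since $X$ has index $2n-1>2$. Thus $\ch_2(T_X)$
generates $\C[a_2]/(a_2^{n-1})$, and therefore $d\rho_0(\ch_2(T_X))\ne0$.

Write $\tau(Q,0)=\tau_0+\tau_1p_1+\sum_{j\ge2}\tau_j$ with
$\tau_j\in H^{2j}[\![Q]\!]$ for $j\ge2$. Put
$\lambda=(Qe^{\tau_1})^{1/(2n-1)}$, so that
$\C[\![\lambda]\!]=\C[\![Q^{1/(2n-1)}]\!]$. Use
Proposition~\ref{prop:factor}(2) and the divisor equation, and rescale
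$H^{2j}$ by $\lambda^j$. This identifies the small quantum $K$-ring over
$\C(\!(\lambda)\!)$ with the quantum cohomology at $Q=1$ and at the point
\[
\gamma(\lambda)=\sum_{j\ge2}\lambda^{j-1}\tau_j
=\tfrac12\ch_2(T_X)\,\lambda+O(\lambda^2).
\]
The series $\rho_0(\gamma(\lambda))$ has a simple zero. So the polynomial in
\eqref{eq:fat} becomes an Eisenstein polynomial, and the ring is a product
of fields of characteristic zero.
\end{proof}

\subsection{The small product is needed}

\begin{proposition}\label{prop:OG}
Let $X$ be a general hyperplane section of $\OG(2,7)$. Then $\cR$ is
semisimple, but the small $q$-shift operator does not determine the small
product.
\end{proposition}

\begin{proof}
The variety $\OG(2,7)$ is the adjoint variety of type $B_3$. Benedetti and
Perrin \cite{BP} prove that the Fano sixfold $X$ has semisimple small
quantum cohomology and that $b_6(X)=4$. So $\cR$ is semisimple by
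Proposition~\ref{prop:Fano}. As $b_6(\OG(2,7))=2$, the vanishing cohomology
$V\subset H^6(X)$ has dimension two.

The monodromy acts trivially on $V^\perp$ and absolutely irreducibly on $V$
\cite[5.5]{Del}. Hence $G|_{t=0}$ vanishes on $V\times V^\perp$, and on $V$ it
is a multiple of the intersection form. The infinite group $O(V)$ therefore
preserves $G|_{t=0}$ as well as the classical data. By
Theorem~\ref{thm:small} it preserves $\cA_1|_{t=0}$. It cannot preserve the
product, because the semisimple algebra $\cR$ has only finitely many
automorphisms.
\end{proof}

\section{Failure of Reconstruction}

The big product determines $\cF$, by Theorem~\ref{thm:small} and
\eqref{eq:G}. So do the big $q$-shift operators, since they determine $T$.
To prove Theorem~\ref{thm:C} it is therefore enough to distinguish
potentials.

\subsection{Quadric bundles over the line}
Fix an odd integer $m\ge3$. Let $E$ be a vector bundle on $\Proj^1$ of rank
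$5$ and degree $2m-5$, and let $b$ be a quadratic form on $E$ with values in
$\cO(m-2)$. Its discriminant $\det b$ is a section of $\cO(m)$, which we
require to have $m$ distinct zeros. We call the variety $Y\subset\Proj(E)$ of
isotropic lines a \emph{quadric bundle}. Let $h=c_1(\cO_{\Proj(E)}(1))|_Y$,
and let $f$ be the class of a fibre.

Near a zero of $\det b$ there are a coordinate $s$ and a frame in which
\begin{equation}\label{eq:local}
b=x_1x_2+x_3x_4+s\,x_5^2.
\end{equation}
So $Y$ is a smooth fourfold. Each singular fibre is a cone over
$\Proj^1\times\Proj^1$ and contains two pencils of planes. A \emph{marking}
of $Y$ consists of an ordering $\lambda_1,\dots,\lambda_m$ of the zeros of
$\det b$ and a plane $\Pi_i$ in the fibre over each $\lambda_i$.

Given a marking, let $E_0\subset E$ be the sheaf of sections whose value at
each $\lambda_i$ lies in the subspace corresponding to $\Pi_i$. In
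\eqref{eq:local} we may take $\Pi_i=\{s=x_2=x_4=0\}$. Then $E_0$ is given by
$x_2=sy_2$, $x_4=sy_4$, and on it $b=s(x_1y_2+x_3y_4+x_5^2)$. Thus
$b_0=b/\det b$ is a non-degenerate form on $E_0$ with values in
$\cO(-2)=\omega_{\Proj^1}$. The kernel $N_i$ of
$E_0|_{\lambda_i}\to E|_{\lambda_i}$ is a two-dimensional isotropic subspace.

Conversely, take any such $(E_0,b_0)$ of rank $5$, distinct points
$\lambda_i$, and two-dimensional isotropic subspaces $N_i$. Let $E$ be the
sheaf of sections of $E_0$ with at most simple poles at the $\lambda_i$ and
residues in the $N_i$. The same local formulas show that this gives a marked
quadric bundle. The two constructions are inverse to each other and work in
families. The \emph{parity} of a marking is $h^0(E_0)$ modulo $2$.

\begin{lemma}\label{lem:parity}
Replacing one $\Pi_i$ by a plane of the other pencil changes the parity. Any
two marked quadric bundles of the same parity are deformation equivalent.
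\end{lemma}

\begin{proof}
We may assume that the two planes are $\{x_2=x_4=0\}$ and $\{x_2=x_3=0\}$.
Let $E_0,E_0'$ be the corresponding subsheaves, and put $E_+=E_0+E_0'$ and
$E_-=E_0\cap E_0'$. The quotient $E_+/E_-$ has coordinates $x_3,x_4$, and
$b_0$ identifies $E_-$ with $E_+^\vee\otimes\omega_{\Proj^1}$. By Serre
duality, $h^0(E_+)-h^0(E_-)=\chi(E_+)=1$. So the image of $H^0(E_+)$ in
$E_+/E_-$ is a line. For $x\in H^0(E_+)$, the section $b(x)$ of $\cO(m-2)$
vanishes at the $m-1$ points $\lambda_j$, $j\ne i$, hence identically. So
$x_3x_4=0$ on this line. It is therefore $E_0/E_-$ or $E_0'/E_-$, and
$h^0(E_0)-h^0(E_0')=\pm1$.

For fixed $(E_0,b_0)$ the choices of $(\lambda_i,N_i)$ form a connected
variety. The twist $E_0(1)$ comes from an $SO_5$-bundle on $\Proj^1$, and the
stack of these has two connected components, indexed by $\pi_1(SO_5)$
\cite{DS}. The parity of $h^0(E_0)$ is constant in connected families by
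Mumford's theorem \cite{Mum}. It takes both values, on
\begin{equation}\label{eq:models}
\cO(-1)^{\oplus5}\qquad\text{and}\qquad
\cO\oplus\cO(-1)^{\oplus3}\oplus\cO(-2).
\end{equation}
So the two parities correspond to the two components.
\end{proof}

Fix a marking, let $\Pi_i'$ be a plane of the pencil opposite to $\Pi_i$, and
put
\[
e_i=[\cO_{\Pi_i}]-[\cO_{\Pi_i'}]\in K(Y).
\]
Let $\beta$ be the degree with $\langle h,\beta\rangle=0$ and
$\langle f,\beta\rangle=1$.

\begin{lemma}\label{lem:count}
We have $\corr{e_1,\dots,e_m}^Y_{0,m,\beta}\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parity} and deformation invariance, the number
$\corr{\cO_{\Pi_1},\dots,\cO_{\Pi_m}}_{0,m,\beta}$ depends only on the parity
of the marking. Call it $n_{\rm even}$ or $n_{\rm odd}$. The invariant in
question is then $\pm2^{m-1}(n_{\rm odd}-n_{\rm even})$.

Let $S\subset Y_{0,m,\beta}$ be the intersection of the loci
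$\ev_i^{-1}(\Pi_i)$. A stable map of degree $\beta$ consists of a section,
given by a line subbundle of $E$, and of trees in fibres. Let $D$ be the
effective divisor on $\Proj^1$ that records the $h$-degrees of the trees.
Since $\langle h,\beta\rangle=0$, the line subbundle is isomorphic to
$\cO(D)$. It is thus generically spanned by a section $x\in H^0(E)$ with zero
divisor $D$. Suppose that the stable map lies in $S$. For each $i$, either
$\lambda_i\in D$ and $x(\lambda_i)=0$, or the section passes through $\Pi_i$.
Hence $x\in H^0(E_0)$.

For the first bundle in \eqref{eq:models} it follows that $S$ is empty. So
$n_{\rm even}=0$.

For the second bundle, $H^0(E_0)$ is spanned by a nowhere vanishing section
$x$, which is isotropic because $H^0(\cO(-2))=0$. Choose the $N_i$ so that
$x(\lambda_i)\notin N_i$. Then $x$ has no zeros as a section of $E$. The
planes $\Pi_i$ are disjoint, so a stable map in $S$ has no contracted
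component. Thus $S$ is a single point, without automorphisms: the section
$x$, marked at $\lambda_1,\dots,\lambda_m$.

By adjunction $c_1(Y)=3h+(m-1)f$, so $Y_{0,m,\beta}$ has virtual dimension
$2m$. Locally $S$ is cut out by $2m$ equations. Hence near $S$ the moduli
space has the expected dimension. There it is a local complete intersection,
$\cO^{\rm vir}=\cO$, and the $2m$ equations form a regular sequence. So
$n_{\rm odd}$ is the length of $S$, which is positive.
\end{proof}

Let $H_{\rm amb}\subset H^*(Y;\Q)$ be the subring generated by $h$ and $f$. It
has the basis $h^jf^l$, $0\le j\le3$, $0\le l\le1$.

\begin{lemma}\label{lem:monodromy}
\begin{enumerate}
\item $H^*(Y;\Q)=H_{\rm amb}\oplus\bigoplus_i\Q e_i$, with $e_i\in H^4$ and
$he_i=fe_i=e_ie_j=0$ for $i\ne j$. The Chern classes of $Y$ lie in
$H_{\rm amb}$, and $H^2(Y;\Z)=\Z h\oplus\Z f$.
\item Consider an invariant of $Y$, of any genus and with any descendants,
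whose insertions are elements of $H_{\rm amb}$ and $n_i$ copies of each
$e_i$. It vanishes unless all the $n_i$ have the same parity.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibres of $Y\to\Proj^1$ have no odd cohomology. The $2j$-th direct image
of $\Q$ contains the constant sheaf generated by $h^j$, for $0\le j\le 3$.
The quotient is zero for $j\ne2$, and for $j=2$ it is a sum of skyscrapers of
rank one at the $\lambda_i$. By the Leray spectral sequence, $H_{\rm amb}$ has
codimension $m$ in $H^*(Y;\Q)$ and contains every $H^l$ with $l\ne4$.

Let $I\subset\{1,\dots,m\}$ have even cardinality. By Lemma~\ref{lem:parity}
we can deform $Y$ to itself so that the two pencils over $\lambda_i$ are
exchanged exactly for $i\in I$. This gives a graded ring automorphism
$\sigma_I$ that preserves the Chern classes and all GW invariants. It fixes
$H_{\rm amb}$, and it multiplies $e_i$ by $-1$ for $i\in I$ and by $1$
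otherwise. This proves (2).

The $e_i$ are non-zero by Lemma~\ref{lem:count}. Since $m\geq 3$, they belong
to distinct non-trivial characters of the group of even subsets. This gives
the direct sum in (1), and shows that the invariant classes are those of
$H_{\rm amb}$. An eigenvector for a non-trivial character lies in $H^4$. So
$e_i\in H^4$, and the listed products vanish.

Finally, $Y\to\Proj^1$ has a section by Tsen's theorem. So $Y$ is rational,
hence simply connected, and $H^2(Y;\Z)$ is free. The classes $h,f$ pair
unimodularly with a section and a line in a fibre.
\end{proof}

\begin{theorem}\label{thm:fourfold}
Let $\iota$ be the identity on $H_{\rm amb}$ and send each $e_i$ to $-e_i$.
Then $\iota$ is an automorphism of the classical data of $Y$. It preserves
all invariants with fewer than $m$ markings, but it does not preserve $\cF$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:monodromy}(1). With fewer than
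$m$ markings some $n_i$ is zero, so in a non-zero invariant all the $n_i$ are
even. Since $m$ is odd, $\iota$ changes the sign of the invariant in
Lemma~\ref{lem:count}.
\end{proof}

\subsection{Two varieties with the same $k$-point invariants}
We now build two $Y$-bundles over a common base, so that the invariant of
Lemma~\ref{lem:count} contributes to one of them and not to the other. Let
$m\ge5$ be odd, and take
\[
E=\cO(\tfrac{m-3}2)^{\oplus4}\oplus\cO(1),\qquad b=\sum_{j=1}^5b_jx_j^2.
\]
Here $b_1,\dots,b_4$ are linear forms with zeros $\lambda_1,\dots,\lambda_4$,
and $b_5$ has degree $m-4$ and zeros $\lambda_5,\dots,\lambda_m$. The sign
change $x_j\mapsto-x_j$ preserves the two pencils over the zeros of $b_j$ and
exchanges them over the other $\lambda_i$. Consider signs with
$\varepsilon_1\varepsilon_2\varepsilon_3=1$. Then
$\operatorname{diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3,1,1)$
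multiplies $e_j$ by $\varepsilon_j$ for $j\le3$, and it fixes $H_{\rm amb}$
and the other $e_i$.

Let $\Sigma$ be the genus-two curve $y^2=x^6+1$. The involutions
$(x,y)\mapsto(-x,\pm y)$ generate a group $\{\pm1\}^2$. Their action on
$dx/y$ and $x\,dx/y$ shows that $H^1(\Sigma;\Q)=V\oplus V'$, where $V,V'$
have dimension two and $(a,a')$ acts on them by $a$ and $a'$ respectively.
Hence $V\cdot V'=0$ and $V\cdot V\ne0$. The automorphism
$\kappa(x,y)=(1/x,y/x^3)$ exchanges $V$ and $V'$.

Let
\[
\Gamma=\Big\{(a_j,a_j')_{j\in\Z/3}\in\{\pm1\}^6:\ \prod_ja_ja_j'=1\Big\}
\cong(\Z/2)^5.
\]
It acts on $\Sigma^3$, and it acts freely on an abelian threefold $\mathsf A$
through translations by points of order two. Put $Z=\Sigma^3\times\mathsf A$.
The characters
\[
\chi_j=a_ja_{j+1},\qquad\chi'_j=a_ja'_{j+1}\qquad(j\in\Z/3)
\]
satisfy $\chi_1\chi_2\chi_3=\chi_1'\chi_2'\chi_3'=1$ on $\Gamma$. Let $X$ be
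the quotient $(Y\times Z)/\Gamma$, where $\Gamma$ acts on $Y$ by
$\operatorname{diag}(\chi_1,\chi_2,\chi_3,1,1)$. Define $X'$ in the same way
using the $\chi_j'$. Both are smooth projective varieties of dimension ten.

Both are $Y$-bundles over $Z/\Gamma$, and $h$ and $f$ descend to integral
classes on them. By the Leray spectral sequence, $H^2(X;\Z)$ and $H^2(X';\Z)$
have the same image in $H^2(Y\times Z;\Q)$, generated by $h$, $f$ and
$H^2(Z/\Gamma;\Z)$. Nefness can be tested on the finite cover $Y\times Z$. So
we may use the same classes $p_i$ for $X$ and $X'$.

\begin{theorem}\label{thm:pair}
There is an isomorphism of the classical data of $X$ and $X'$ that identifies
all genus-zero descendant invariants with fewer than $m$ markings. No
isomorphism of classical data identifies their potentials.
\end{theorem}

\begin{proof}
\emph{Step 1: cohomology.} Write $V_j,V_j',\kappa_j$ for the objects attached
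to the $j$-th factor $\Sigma$. The characters of $\Gamma$ occurring in
$H^*(Z;\Q)$ are words containing at most one of $a_j,a_j'$ for each $j$. Two
different such words agree on $\Gamma$ only if they are complementary, and
then each has three letters. So the invariant part of $H^*(Z;\Q)$ is
\[
M_0=H^{\rm even}(\Sigma)^{\otimes3}\otimes H^*(\mathsf A),
\]
and the eigenspaces of $\chi_j$ and $\chi_j'$ are
\[
M_j=V_j\cdot V_{j+1}\cdot M_0,\qquad M_j'=V_j\cdot V'_{j+1}\cdot M_0
\qquad(j=1,2,3).
\]
Put $M_i=M_i'=M_0$ for $4\le i\le m$. Then
\[
H^*(X;\Q)=(H_{\rm amb}\otimes M_0)\oplus\bigoplus_{i=1}^me_i\otimes M_i,
\]
and similarly for $X'$.

Define $\varphi\colon H^*(X;\Q)\to H^*(X';\Q)$ by
$e_j\otimes u\mapsto e_j\otimes\kappa_{j+1}^*u$ for $j\le3$, and by the
identity on the other summands. The ring automorphism $\kappa_{j+1}^*$ fixes
$M_0$ pointwise and maps $M_j$ onto $M_j'$. For $u,v\in M_j$ we have
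$uv\in M_0$, so
\begin{equation}\label{eq:kappa}
(\kappa_{j+1}^*u)(\kappa_{j+1}^*v)=uv.
\end{equation}
Together with Lemma~\ref{lem:monodromy}(1), this shows that $\varphi$ is a
graded ring isomorphism. The top cohomology, the Chern classes and the $p_i$
lie in $H_{\rm amb}\otimes M_0$. So $\varphi$ is an isomorphism of classical
data.

\emph{Step 2: invariants.} There are no rational curves on $Z$, and hence
none on $Z/\Gamma$. So the genus-zero moduli spaces of $X$ are empty unless
$d$ is a fibre class, and then $X_{0,n,d}=(Y_{0,n,d}\times Z)/\Gamma$ with the
obstruction theory induced by that of $Y_{0,n,d}$. As $\Gamma$ acts freely on
$Z$, the quotient map induces an \'etale cover of degree $|\Gamma|$ of
inertia stacks. The virtual Kawasaki--Riemann--Roch formula \cite{Ton} gives
\begin{multline}\label{eq:product}
\corr{(\alpha_1\otimes u_1)L^{k_1},\dots,(\alpha_n\otimes u_n)L^{k_n}}^X_{0,n,d}\\
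=\frac1{|\Gamma|}\corr{\alpha_1L^{k_1},\dots,\alpha_nL^{k_n}}^Y_{0,n,d}
\int_Zu_1\cdots u_n\Td(Z)
\end{multline}
for $\Gamma$-invariant even classes $\alpha_l\otimes u_l$. The same formula
holds for $X'$.

Take each $\alpha_l$ in $H_{\rm amb}$ or among the $e_i$, and suppose that
$n<m$. By Lemma~\ref{lem:monodromy}(2), the invariant of $Y$ vanishes unless
each $e_i$ occurs an even number of times. In that case \eqref{eq:kappa}
shows that $\varphi$ leaves $u_1\cdots u_n$ unchanged. This proves the first
assertion.

\emph{Step 3: the potentials differ.} The subring generated by $H^2(X)$ is
$H_{\rm amb}\otimes M_0^{\rm even}$. Its orthogonal complement in
$H^{\rm even}(X)$ is $K_1=\bigoplus_ie_i\otimes M_i^{\rm even}$. Define $K_1'$
likewise. Every isomorphism of classical data maps $K_1$ onto $K_1'$. It
therefore suffices to show that the potential of $X'$ restricts to an even
function on $K_1'$, while that of $X$ is not even on $K_1$.

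Consider an invariant of $X'$ with an odd number of insertions, all of the
form $e_i\otimes u$. By Lemma~\ref{lem:monodromy}(2) it vanishes unless every
$e_i$ occurs an odd number of times. The product $u_1\cdots u_n$ then has a
factor in $M_1'$ and a factor in $M_3'$. But $M_1'\cdot M_3'=0$, because
$V_1\cdot V_1'=0$. So the invariant vanishes.

For $X$, choose $v_j,w_j\in V_j$ with $v_jw_j\ne0$. Put $u_j=v_jw_{j+1}\in M_j$
for $j\le3$, let $u_4$ be the point class of $\mathsf A$, and put $u_i=1$ for
$i\ge5$. Then $u_1\cdots u_m$ is a non-zero class of top degree. By
\eqref{eq:product} and Lemma~\ref{lem:count},
\[
\corr{e_1\otimes u_1,\dots,e_m\otimes u_m}^X_{0,m,\beta}\ne0.
\]
Since $m$ is odd, the potential of $X$ is not even on $K_1$.
\end{proof}

Theorem~\ref{thm:C} follows by taking an odd $m\ge5$ with $m>k$.

\end{document}
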